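\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\HH{H\!H}
\def\Aut{\mathrm{Aut}}  \def\Out{\mathrm{Out}}  \def\Inn{\mathrm{Inn}}
\def\Hom{\mathrm{Hom}}  \def\End{\mathrm{End}}  \def\Br{\mathrm{Br}}
\def\GL{\mathrm{GL}}    \def\GU{\mathrm{GU}}    \def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}  \def\GaL{\Gamma\mathrm{L}}
\def\Lie{\mathrm{Lie}}
\def\F{\mathbb{F}}      \def\A{\mathbb{A}}
\def\CO{\mathcal{O}}    \def\CF{\mathcal{F}}
\def\bG{\mathbf{G}}     \def\bL{\mathbf{L}}

\title{On the dimension of $\HH^1(B)$ and the defect of a block $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

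\begin{document}

\begin{abstract}
Let $B$ be a block of a finite group algebra over an algebraically
closed field of characteristic $p\geq 7$. We show that the order of a
defect group of $B$ is bounded in terms of $p$ and the dimension of the
Lie algebra $\HH^1(B)$. The same holds in every characteristic for
blocks of $p$-solvable groups. It follows that for $p\geq 7$ Donovan's
conjecture is equivalent to the statement that $\HH^1(B)$ determines $B$
up to finitely many Morita equivalence classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of prime characteristic $p$.
The main result of this paper says that a block with few outer
derivations has small defect groups.

\begin{Theorem} \label{main}
For every positive integer $h$ there is an integer $\delta(p,h)$ with
the following property. Let $G$ be a finite group and $B$ a block of
$kG$. Suppose that $p\geq 7$ or that $G$ is $p$-solvable. If
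$\dim_k(\HH^1(B))\leq h$, then the defect of $B$ is at most
$\delta(p,h)$.
\end{Theorem}

The Lie algebra $\HH^1(B)$ is an invariant of the Morita, derived and
stable Morita type equivalence classes of $B$. Linckelmann and Rubio y
Degrassi \cite{LR} relate its structure to the quiver of $B$. Theorem
\ref{main} addresses the underlying question of how much this invariant
remembers of a block. Fleischmann, Janiszczak and Lempken \cite{FJL}
proved that $\HH^1(kG)\neq\{0\}$ if $p$ divides $|G|$, and Linckelmann
conjectured that $\HH^1(B)\neq\{0\}$ for every block of positive defect.
For $p\geq 7$ this was proved by Antrobus, Briggs and Rubio y Degrassi
\cite{ABR} for blocks of maximal defect, and by Antrobus \cite{Ant} in
general. Theorem \ref{main} shows, for the same primes, that the
dimension tends to infinity with the defect. The analogous statement for
$\HH^0(B)$ is Brauer's Problem 21; see K\"ulshammer \cite{Kul} for
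$p$-solvable groups and the recent preprint of Fan \cite{Fan} for
arbitrary groups.

Kessar and Linckelmann showed that the defect bounds
$\dim_k(\HH^n(B))$ for each $n$ \cite{KL1}, and that the defect and the
Hilbert series of $\HH^*(B)$ determine each other up to finitely many
possibilities \cite{KL2}. Donovan's conjecture asserts that the blocks
over $k$ of a given defect lie in finitely many Morita equivalence
classes. Combining \cite{KL1} and \cite{KL2} with Theorem \ref{main}
gives the following.

\begin{Corollary} \label{cor}
Suppose that $p\geq 7$.
\begin{enumerate}
\item[\rm (i)] The dimension of $\HH^1(B)$ determines the isomorphism
type of the defect groups of $B$, and the Hilbert series of $\HH^*(B)$,
up to finitely many possibilities.
\item[\rm (ii)] Donovan's conjecture holds over $k$ if and only if for
each $h$ there are only finitely many Morita equivalence classes of
blocks $B$ with $\dim_k(\HH^1(B))\leq h$.
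\end{enumerate}
\end{Corollary}

A proof of Donovan's conjecture has been announced in \cite{OAI}.
Granting it, a given Lie algebra is $\HH^1(B)$ for only finitely many
blocks $B$ up to Morita equivalence, provided that $p\geq 7$.

Theorem \ref{main} is proved in Section \ref{proof-Section}. The proof
uses the classification of finite simple groups, but does not depend on
\cite{Ant}, \cite{Fan} or \cite{OAI}. It gives no explicit value for
$\delta(p,h)$, and it leaves open the case of arbitrary groups for
$p\leq 5$.

As in \cite{FJL}, \cite{ABR} and \cite{Ant}, we obtain derivations from
non-Schur elements. The main task is to show that a block with large
defect groups has many classes of such elements. Sections
\ref{class-Section}--\ref{small-Section} do this one chief factor at a
time. The count fails in one configuration, modelled on
$\F_q\rtimes\F_q^\times$ and $\PSL_2(q)$. In Section
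\ref{proof-Section} we show that a single centraliser then contributes
a large subspace to $\HH^1(B)$. Examples are given in Section
\ref{ex-Section}.

\section{On derivations and class functions} \label{class-Section}

Throughout, $G$ is a finite group, $B=kGb$ is a block with defect group
$P$, and $h$, $t$ are positive integers. A quantity is {\it bounded} if
it is bounded above in terms of $p$, $h$ and $t$. The same convention
applies to the constants in $O(\cdot)$, and {\it large} means larger
than a suitable bounded number. We write $\ell(A)$ for the number of
isomorphism classes of simple modules of an algebra $A$.

If $H\leq G$ and $U$ is a simple $kG$-module, then each simple
$kH$-submodule of $U$ has dimension at least $\dim_k(U)/|G:H|$. So there
are at most $|G:H|$ of them up to isomorphism. We call this the {\it
index bound}. It implies that $\ell(kHe)\leq |G:H|\,\ell(kGe)$ for any
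idempotent $e\in Z(kG)\cap kH$. We also use {\it Tate's theorem}
\cite{Tate}: if $R$ is a Sylow $p$-subgroup of $G$ and $N$ is a normal
subgroup with $R\cap N\leq\Phi(R)$, then $N$ has a normal
$p$-complement. Its analogue for fusion systems \cite{DGPS} says that a
saturated fusion system on $R$ whose hyperfocal subgroup lies in
$\Phi(R)$ is the fusion system of $R$ itself.

A twisted group algebra $k_\alpha H$ is a direct factor of the group
algebra of a central extension of $H$ by a $p'$-group. We apply block
theory to $k_\alpha H$ in this way and suppress the central subgroup. An
element $x\in H$ is {\it $\alpha$-regular} if its lifts commute with the
lifts of all elements of $C_H(x)$. Every $p$-element is
$\alpha$-regular.

A {\it class function in $B$} is a linear form $kG\to k$ which vanishes
on $[kG,kG]$ and on $kG(1-b)$. For $Y\subseteq G$, let $c(B,Y)$ be the
dimension of the space of class functions in $B$ which vanish outside
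the conjugates of $Y$. For $X\subseteq G$, set
$$n(B,X)=\sum_v\ \ell(kC_G(v)\Br_v(b)),$$
where $v$ runs over representatives of the classes of $p$-elements which
meet $X$, and $\Br_v$ is the Brauer homomorphism for $\langle v\rangle$.
The decomposition of $Z(B)$ into $p$-sections given by Brauer's second
main theorem shows that $n(B,X)=c(B,\{x\in G\mid x_p\in X\})$. Each
class which meets $X\cap P$ contributes at least $1$ to $n(B,X)$.

We call $x\in G$ {\it non-Schur} if $x_p\notin C_G(x)'$. By transfer,
this is equivalent to $x_p\notin Q'$ for a Sylow $p$-subgroup $Q$ of
$C_G(x)$. An element with a non-Schur image in a quotient of $G$ is
non-Schur. For $N\trianglelefteq G$, we call $u\in P$ {\it admissible
modulo $N$} if $v\notin C_{PN/N}(v)'$ for every $G/N$-conjugate $v$ of
$uN$ in $PN/N$. This holds if $uN$ is non-Schur, and also if $PN/N$ is
abelian and $u\notin N$.

The next lemma is an integral version of the argument with the
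Batalin--Vilkovisky operator in \cite{ABR} and \cite{Ant}.

\begin{Lemma} \label{connes}
Suppose that $\dim_k(\HH^1(B))\leq h$, and let $N\trianglelefteq G$.
\begin{enumerate}
\item[\rm (i)] If $Y$ consists of non-Schur elements, then
$c(B,Y)\leq h$.
\item[\rm (ii)] If $X\subseteq P$ consists of elements which are
admissible modulo $N$, then $n(B,XN)\leq h$.
\item[\rm (iii)] If $PN/N$ has an abelian subgroup of index $p^a$, then
its exponent is at most $p^{a+h}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\CO$ be the ring of Witt vectors of $k$ and $\hat B$ the block of
$\CO G$ lifting $B$. Connes' operator
$$d:\HH_0(\CO G)\longrightarrow
\HH_1(\CO G)=\bigoplus_x\ \CO\otimes C_G(x)/C_G(x)'$$
sends the class of $x$ to the image of $x$ in the summand indexed by
$x$, and it respects the block decomposition. Hence
$\Hom_\CO(d\HH_0(\hat B),k)$ is the space of class functions in $B$
supported on non-Schur elements. As $\CO$ is a discrete valuation ring,
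its dimension is at most that of $k\otimes\HH_1(\hat B)$. This last
space embeds in $\HH_1(B)$, which is dual to $\HH^1(B)$ since $B$ is
symmetric. This proves (i).

Let $\varphi$ be a class function in $B$ with $\varphi(x)\neq 0$, where
$x_p$ is conjugate to an element of $XN$. The element
$\sum_g\varphi(g^{-1})g$ of $Z(B)$ is a relative trace from $P$. So,
after conjugating $x$, a Sylow $p$-subgroup $Q$ of $C_G(x)$ lies in $P$.
Then $x_p\in Z(Q)$, and admissibility gives $x_p\notin Q'$. Thus
$x$ is non-Schur, and (ii) follows.

In (iii), let $v\in PN/N$ and let $Q$ be its centraliser in $PN/N$. If
$v\in Q'$, then transfer from $Q$ to an abelian subgroup of index at
most $p^a$ containing $v$ shows that $v^{p^a}=1$. So the elements of
larger order are admissible, and by (ii) at most $h$ such orders occur.
\end{proof}

The dimension of $\HH^1$ may grow on passing to a quotient algebra, but
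the numbers $c(B,Y)$ behave well.

\begin{Lemma} \label{clifford}
Let $N\trianglelefteq G$. There are a subgroup $H$ of $G/N$ and a block
$\bar B$ of a twisted group algebra $k_\alpha H$ such that a defect
group of $\bar B$ contains $PN/N$, and such that
$$c(\bar B,Y)\leq c(B,\tilde Y)\qquad\text{and}\qquad
n(\bar B,Y)\leq n(B,\tilde Y)$$
for every $Y\subseteq H$ with inverse image $\tilde Y$ in $G$. If $N$ is
a $p$-group, then $H=G/N$.
\end{Lemma}

\begin{proof}
Choose a simple $B$-module $U$ with vertex $P$ and a simple
$kN$-submodule $\theta$ of $U$, with inertial group $I$. Set $H=I/N$.
Clifford theory gives a surjection from $kG$ onto a matrix algebra over
some $k_\alpha H$. The image of $g\in G$ has its diagonal entries in
the span of the conjugates of $gN$ lying in $H$. Moreover
$U\cong\mathrm{Ind}_I^G(\tilde\theta\otimes\bar U)$, where
$\tilde\theta$ is a projective extension of $\theta$ and $\bar U$ is a
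simple $k_\alpha H$-module. Let $\bar B$ be the block of $\bar U$. Then
$B$ maps onto a matrix algebra over $\bar B$. Composing with the matrix
trace embeds the class functions in $\bar B$ in those in $B$, which
gives the inequalities. Finally, $U$ is projective relative to the
inverse image of a defect group of $\bar B$. So this inverse image
contains $P$, after replacing $\theta$ by a conjugate.
\end{proof}

We refer to the passage from $B$ to $\bar B$ as {\it reduction modulo
$N$}.

Let a finite group $A$ act on a finite group $M$, fixing a block
idempotent $c$ of $kM$. A {\it $c$-pair} $(Q,e)$ consists of a
$p$-subgroup $Q$ of $A$ and a block idempotent $e$ of $kC_M(Q)$ with
$\Br_Q(c)e\neq 0$. We use the same term for $(v,e)$ if
$(\langle v\rangle,e)$ is a $c$-pair. The $c$-pairs are ordered in the
same way as Brauer pairs, and the maximal ones are $A$-conjugate
\cite{BP}. If $A$ induces all inner automorphisms of $M$, then the
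fusion system on a maximal $c$-pair is saturated
\cite[Theorem 1.6]{KKM}.

\begin{Lemma} \label{cover}
Suppose that $b$ covers a $G$-stable block idempotent $c$ of $kM$, where
$M\trianglelefteq G$. Let $u\in P$ and let $(v,e)$ be a $c$-pair with
$v\in uM$. Then $\Br_v(b)e\neq 0$.
\end{Lemma}

\begin{proof}
The group $Q=(P\cap M)\langle u\rangle$ is a defect group of $c$ as a
block of $M\langle u\rangle$. Choose a $c$-pair $(Q,e_Q)$ with
$\Br_Q(b)e_Q\neq 0$. It is maximal for $M\langle u\rangle$, so we may
assume that it contains $(\langle v\rangle,e)$. For a normal inclusion
$(Q_1,e_1)\trianglelefteq(Q_2,e_2)$ we have
$\Br_{Q_2}(\Br_{Q_1}(b)e_1)e_2=\Br_{Q_2}(b)e_2$. Now descend along a
subnormal chain from $Q$ to $\langle v\rangle$.
\end{proof}

\begin{Lemma} \label{oneclass}
Let $\CF$ be a saturated fusion system on $R$, let $T\trianglelefteq R$,
and suppose that the $\CF$-class of $u\in R$ is $uT$. Then $uT$ is a
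conjugacy class of $R$. In particular $T\leq R'$ and
$|C_R(u)|=|R:T|$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be a characteristic biset for $\CF$
\cite[Proposition 5.5]{BLO}, and for $v\in R$ set
$\Omega_v=\{\omega\in\Omega\mid v\omega=\omega u\}$. This set is empty
if $v\notin uT$ and has cardinality $|\Omega_u|$ otherwise. Hence
$|T|\,|\Omega_u|=|R|\,a$, where $a$ is the number of fixed points of $u$
on $R\backslash\Omega$. This number is prime to $p$, and $C_R(u)$ acts
freely on $\Omega_u$. Thus $|T|\leq|R:C_R(u)|$.
\end{proof}

\begin{Lemma} \label{cycles}
Let $N\leq M$ be normal subgroups of $G$ such that $M/N$ is a direct
product of nonabelian simple groups. Assume one of the following.
\begin{enumerate}
\item[\rm (a)] The simple factors have order divisible by $p$, and
$P\cap M$ maps onto a Sylow $p$-subgroup of $M/N$.
\item[\rm (b)] The group $M$ is a product of components of $G$,
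$N=Z(M)$, and $B$ covers a $G$-stable block of $M$ which covers a
non-nilpotent block of each component.
\end{enumerate}
Then any $u\in P$ has fewer than $n(B,uM)$ orbits on the simple factors.
\end{Lemma}

\begin{proof}
Assume (b). Let $L_1,\dots,L_r$ be the products of the components in the
orbits of $u$, with covered block idempotents $c_1,\dots,c_r$. Let $u_i$
be the automorphism of $L_i$ induced by $u$. Let $\Omega_i$ be the set
of $c_i$-pairs $(a,e)$ with $a\in u_i\Inn(L_i)$. The {\it type} of such
a pair is the $G$-orbit of the triple $(L_i,a,e)$.

Suppose that only one type occurs in $\Omega_i$. Let $A$ be the
stabiliser of the coset $u_i\Inn(L_i)$ in the group induced on $L_i$ by
$N_G(L_i)$. Then $A$ is transitive on $\Omega_i$. Take a maximal
$c_i$-pair $(R,e_R)$ for $A$ with $u_i\in R$, and set
$T=R\cap\Inn(L_i)$. The class of $u_i$ in its fusion system is $u_iT$,
so $T\leq R'$ by Lemma \ref{oneclass}. The same pair is maximal for the
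group $R\,\Inn(L_i)$, whose fusion system has its hyperfocal subgroup in
$T$. By Tate's theorem this is the fusion system of $R$. Hence $c_i$ is
nilpotent, a contradiction.

So each $\Omega_i$ contains at least two types. Order the types totally,
and change one coordinate at a time from a smaller to a larger type.
This gives $r+1$ elements of $\prod_i\Omega_i$ with distinct multisets
of types. For each element $((a_i,e_i))_i$ of the product there is a
$p$-element $v\in uM$ inducing $a_i$ on $L_i$ for all $i$. By Lemma
\ref{cover}, some block of $kC_G(v)\Br_v(b)$ covers the block
$\prod_ie_i$ of the normal subgroup $\prod_iC_{L_i}(v)$. Distinct
multisets of types yield non-conjugate Brauer elements of $B$. Thus
$n(B,uM)\geq r+1$.

In case (a), use the same argument in $G/N$ with $p$-elements in place
of pairs, and with the fusion system of $A$ on a Sylow $p$-subgroup. A
single type would now force $L_i$ to have a normal $p$-complement. By
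Sylow's theorem every $p$-element of $uM/N$ is conjugate to the image of
an element of $u(P\cap M)$, so again $n(B,uM)\geq r+1$.
\end{proof}

\section{On affine actions} \label{affine-Section}

In this section $p$ is arbitrary. For a finite group $\Gamma$, let
$\pi(\Gamma)$ be the product of the $p$-parts of the orders of its
nonabelian composition factors. This number does not increase on passing
to sections. A nonabelian simple group $S$ with $|S|_p\leq t$ either has
bounded order or is of Lie type, of bounded rank and in characteristic
different from $p$. By \cite{LS} it satisfies
\begin{equation} \label{LSbound}
|\Aut(S)|\leq d^{O(1)},
\end{equation}
where $d$ is the degree of any nontrivial projective representation of
$S$ over $k$.

\begin{Lemma} \label{primitive}
Let $W$ be an $\F_p$-vector space and $\Gamma$ a primitive subgroup of
$\GL(W)$ with $\pi(\Gamma)\leq t$ and $|\Gamma|\geq|W|/h$. If $W$ is
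large, then $\Gamma\leq\GaL_1(|W|)$.
\end{Lemma}

\begin{proof}
Let $\F_q$ be a subfield of $\End(W)$ which is maximal among those
normalised by $\Gamma$. Write $W=\F_q^d$ and
$\Gamma_0=\Gamma\cap\GL_d(q)$. By the standard structure theory of
primitive linear groups, $F=F^*(\Gamma_0)$ has a scalar centre $Z$. It
is a central product of $Z$, groups of symplectic type and quasi-simple
groups, and the product of their degrees is at most $d$. By
(\ref{LSbound}) we have $a=|F:Z|\leq d^{O(1)}$. The group $\Gamma_0/Z$
acts faithfully on $F$ and trivially on $Z$. So its order is at most
$|\Aut(F/Z)|\,|\Hom(F/Z,Z)|\leq a^{1+\log_2a}$. Hence
$q^d\leq h\,q\log_p(q)\,d^{O(\log d)}$, which bounds $q^d$ if $d\geq 2$.
\end{proof}

Let a finite group $\Delta$ act on a finite set $\A$, and let
$e\in Z(k\Delta)$ be a nonzero idempotent supported on the kernel of the
action. Set
$$\lambda(\Delta,\A)=\sum_{a\in\A/\Delta}\ell(k\Delta_ae).$$
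This is at least the number of orbits. The next two lemmas are in the
spirit of \cite{Kul}; the device in the first also appears in
\cite[Proposition 2.2]{Fan}.

\begin{Lemma} \label{coordinate}
Suppose that $\Delta$ acts linearly on $W=W_1\oplus\dots\oplus W_m$,
permuting the summands. Let $a=(0,a_2,\dots,a_m)$ with all $a_i\neq 0$.
Then $\lambda(\Delta_a,W_1)$ is at most $m^2$ times the contribution to
$\lambda(\Delta,W)$ of the orbits which meet $a+W_1$.
\end{Lemma}

\begin{proof}
An element which stabilises $W_1$ and maps a point of $a+W_1$ into
$a+W_1$ lies in $\Delta_a$. So each $\Delta$-orbit meets $a+W_1$ in at
most $m$ orbits of $\Delta_a$, and
$|\Delta_{a+w}:\Delta_{a+w}\cap\Delta_a|\leq m$ for $w\in W_1$. Now use
the index bound.
\end{proof}

\begin{Lemma} \label{affine}
Suppose that $\A$ is an affine space over $\F_p$ on which $\Delta$
induces a group $\Gamma$ of affine maps. If $\pi(\Gamma)\leq t$ and
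$\lambda(\Delta,\A)\leq h$, then $|\A|/|\Gamma|_p$ is bounded.
\end{Lemma}

\begin{proof}
We first show that $|\A|$ is bounded if $\Gamma$ is intransitive and is
irreducible on the space $W$ of translations. In that case $\Gamma$
contains no nontrivial translation, so it embeds in $\GL(W)$, and
$O_p(\Gamma)=1$. Also $|\Gamma|\geq|W|/h$. If $O_{p'}(\Gamma)=1$, then
$F^*(\Gamma)$ is a product of boundedly many simple groups. Then
$|\Gamma|\leq(\dim W)^{O(1)}$ by (\ref{LSbound}), and $|W|$ is bounded.

Otherwise $O_{p'}(\Gamma)$ has a unique fixed point, and we identify
$\A$ with $W$. Write $W=W_1\oplus\dots\oplus W_m$, where $\Gamma$
permutes the summands transitively and the stabiliser of $W_1$ is
primitive on $W_1$. Then $m\leq h$, and this stabiliser has at most $h$
orbits on $W_1$. By Lemma \ref{primitive} we may assume that it acts
through $\GaL_1(q)$, where $q=p^f=|W_1|$. Lemma \ref{coordinate} gives
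$\lambda(\Delta_a,W_1)\leq h^3$. Choose a simple module for the kernel
of $\Delta_a$ on $W_1$ on which $e$ acts as the identity, and count only
the simple modules lying over its conjugates. By Clifford theory we
obtain $\Gamma_1\leq\GaL_1(q)$ and a cocycle $\alpha$ with
$$\sum_{w\in W_1/\Gamma_1}\ell(k_\alpha(\Gamma_1)_w)\leq h^3.$$
Thus $|\Gamma_1|\geq q/h^3$. The cyclic $p'$-group
$C=\Gamma_1\cap\F_q^\times$ has index at most $f$ in $\Gamma_1$, so
$|C|=\ell(k_\alpha C)\leq fh^3$ by the index bound. Hence
$q\leq f^2h^6$, and $|W|$ is bounded.

For the general case, use induction on $h$ and, for fixed $h$, on the
dimension. Let $\bar\A$ be a quotient of $\A$ with an irreducible space
of translations. A $p'$-element which fixes $\bar a\in\bar\A$ fixes a
point of the fibre $\A_{\bar a}$. So a Brauer character of
$\Delta_{\bar a}$ is determined by its restrictions to the stabilisers
of these points. Therefore
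$$\lambda(\Delta,\bar\A)\leq
\sum_{\bar a\in\bar\A/\Delta}\lambda(\Delta_{\bar a},\A_{\bar a})
=\lambda(\Delta,\A).$$
If $\Delta$ is transitive on $\bar\A$, then passing to a fibre leaves
$\lambda$ unchanged and does not decrease $|\A|/|\Gamma|_p$. If not,
then $|\bar\A|$ is bounded by the above, and each fibre has
$\lambda\leq h-1$.
\end{proof}

Let $W=M/N$ be an elementary abelian $p$-group, where $N$ and $M$ are
normal in $G$, and let $u\in G$. The $W$-conjugacy classes in the coset
$uW\subseteq G/N$ form an affine space $\A(u,W)$ over $W/[W,u]$, of
cardinality $|C_W(u)|$. The stabiliser of the coset induces on it a
group $\Gamma(u,W)$ of affine maps, which is a quotient of
$C_{G/M}(uM)$.

\begin{Proposition} \label{abelianlayer}
With this notation, suppose that $u\in P$, $M\leq PN$, $n(B,uM)\leq h$
and $\pi(\Gamma(u,W))\leq t$. Then $|C_W(u)|=O(|\Gamma(u,W)|_p)$.
\end{Proposition}

\begin{proof}
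Reduction modulo $N$ replaces $\Gamma(u,W)$ by a subgroup, so we may
assume that $N=1$. Then $b\in kC_G(W)$. Hence $e=\Br_v(b)$ is the same
for all $v\in uW$, and is nonzero and supported on
$C_G(W\langle u\rangle)$. Let $\Delta$ be the stabiliser of $uW$. The
stabiliser in $\Delta$ of the $W$-class of $v$ is $WC_G(v)$, and
$\ell(kWC_G(v)e)=\ell(kC_G(v)e)$. Elements of $uW$ which are conjugate
in $G$ are conjugate in $\Delta$. So
$\lambda(\Delta,\A(u,W))=n(B,uW)$, and Lemma \ref{affine} applies.
\end{proof}

\begin{Proposition} \label{singer}
Let $H=P\rtimes I$, where $I$ is a $p'$-group acting faithfully on $P$,
and let $V=P/\Phi(P)$ have large order $q=p^f$. Suppose that the block
$k_\alpha H$ satisfies $n(k_\alpha H,P\setminus\Phi(P))\leq h$.
\begin{enumerate}
\item[\rm (i)] We can identify $V$ with $\F_q$ so that
$I\leq\GaL_1(q)$. A generator $\tau$ of $I\cap\F_q^\times$ has order at
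least $(q-1)/hf$.
\item[\rm (ii)] There is an element $u\in P\setminus\Phi(P)$ of bounded
order with $|C_P(u)|\leq h^2q$.
\item[\rm (iii)] There is an element $x$ with $x_p=u$ and
$C_H(x)=Q\times\langle x_{p'}\rangle$, where $Q$ is a $p$-group, such
that $q$ is bounded in terms of $p$, $h$ and the number of generators
of $Q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Reduction modulo $\Phi(P)$ gives $\sum_v\ell(k_\alpha I_v)\leq h$, where
$v$ runs over the nonzero orbits on $V$. Suppose that $I$ permutes the
summands of a decomposition $V=V_1\oplus\dots\oplus V_m$ with $m\geq 2$,
and let $V_1$ be a largest summand. Then $m\leq h$. As $0\notin a+V_1$
in Lemma \ref{coordinate}, that lemma and Lemma \ref{affine} bound
$|V_1|$, hence $q$. So $I$ is primitive, and $I\leq\GaL_1(q)$ by Lemma
\ref{primitive}. For $v\neq 0$ the group $I_v$ is now cyclic, so
$|I_v|=\ell(k_\alpha I_v)\leq h$. Thus $(q-1)/h\leq|I|\leq h(q-1)$, and
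(i) follows.

Let $u$ lie in a largest $H$-class in $P\setminus\Phi(P)$. This class
has at least $|P|(1-q^{-1})/h$ elements, so $|C_H(u)|\leq h^2q$. In
particular $|P:P'|\leq|C_P(u)|<q^2$. As $V$ is irreducible, $P/P'$ is
elementary abelian, and so are all factors of the lower central series
$(\gamma_i)$ of $P$.

Let $c$ be the class of $P$. Set $A=P$ if $c=1$ and $A=\gamma_{c-1}$
otherwise. We claim that $|C_A(u)|\geq q$. Let $c\geq 2$. An eigenvalue
$\zeta$ of $\tau$ on $\gamma_c$ has the form $\tau^{p^i}\eta$, where
$\eta$ is an eigenvalue on $A/\gamma_c$. If both $\zeta$ and $\eta$ were
in proper subfields of $\F_q$, then $\tau$ would have order at most
$q^{5/6}$, contrary to (i). So $\gamma_c$ or $A/\gamma_c$ has order at
least $q$. Now $C_A(u)$ contains $\gamma_c$ and is the kernel of the
homomorphism $A\to\gamma_c$, $a\mapsto[u,a]$. This proves the claim.
Hence $|C_P(u):C_A(u)|\leq h^2$. Since $A$ has exponent at most $p^2$,
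statement (ii) follows.

The group $C_H(u)/C_P(u)$ embeds in some $I_v$ with $v\neq 0$. So
$C_H(u)=C_P(u)\rtimes\langle s\rangle$, where $s$ has order at most $h$
and acts on $V$ as a conjugate of a field automorphism. Set $x=us$ and
$Q=C_P(u)\cap C_P(s)$. Then
$$|Q|\geq|C_P(s):C_P(s)'|\geq|C_V(s)|\geq q^{1/h}.$$
The subgroup $Q\cap A$ has index at most $h^2$ in $Q$, class at most $2$
and exponent at most $p^2$. So $|Q|$ is bounded in terms of $p$, $h$ and
the number of generators of $Q$, which proves (iii).
\end{proof}

\section{On simple groups} \label{simple-Section}

Whenever nonabelian simple groups occur in this section, we assume that
$p\geq 7$. Let $\Lie(p)$ be the class of simple groups of Lie type in
characteristic $p$. We refer to \cite{GLS} for the standard facts on
groups of Lie type and their automorphisms. A covering group of a group
in $\Lie(p)$ has exactly one block of positive defect for each central
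character, and this block has maximal defect \cite{Hum}.

Part (i) of the next result is close to the existence theorems in
\cite{ABR} and \cite{Ant}. Part (ii) is the quantitative form which we
need.

\begin{Proposition} \label{simple}
Let $L$ be quasi-simple, and let $D\neq 1$ be the image in $S=L/Z(L)$ of
a defect group of a block of $kL$.
\begin{enumerate}
\item[\rm (i)] The group $D$ is abelian or contains a non-Schur element
of $S$.
\item[\rm (ii)] Suppose that $S\notin\Lie(p)$ and that $D$ meets at most
$h$ classes of non-Schur elements of $\Aut(S)$. Then $D$ has an abelian
subgroup of bounded index and bounded rank.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $S\in\Lie(p)$, then $D$ is a Sylow subgroup. It contains a regular
unipotent element, whose centraliser is abelian since $p$ is good.

{\it Alternating groups.} We may assume that the degree $n$ is at least
$8$. Then $D$ is a Sylow subgroup of a symmetric group of degree $pw$
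for some $w$; see \cite{Cab} for spin blocks. A product of $j\leq w$
disjoint $p$-cycles has centraliser $(C_p\wr S_j)\times S_{n-pj}$ in
$S_n$, so it is non-Schur if $p\nmid j$. This gives (i), and bounds $w$
in (ii).

{\it Sporadic groups.} Only (i) needs proof, and we use \cite{Atlas}.
If $p^3$ divides $|S|$, then $(S,p)$ is one of $(He,7)$, $(O'N,7)$,
$(Fi_{24}',7)$, $(J_4,11)$, $(M,13)$, $(M,7)$. In the first five cases
$|S|_p=p^3$, so a nonabelian $D$ is a Sylow subgroup, and some element
of order $p$ has a centraliser with $p$-part $p^2$. In the last case the
elements of order $7$ have centraliser $7\times He$ or
$7^{1+4}{:}2A_7$. Those of the first kind are non-Schur. The second
centraliser has only one block. So if $Z(D)$ contains an element of the
second kind, then the block is principal and $D$ contains both kinds.

{\it Exceptional groups in characteristic different from $p$.} A Sylow
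subgroup has an abelian subgroup of rank at most $8$ whose index divides
the order of the Weyl group. This gives (ii). It also gives (i) unless
$p=7$ and $S$ has type $E_7$ or $E_8$.

In these cases regard $D$ as a subgroup of the simply connected
algebraic group $\bG$, with Lie algebra $\mathfrak g$. Suppose that $D$
is nonabelian and has no non-Schur element. Then each $1\neq u\in D$
lies in the centre of the derived group of the connected reductive group
$C_\bG(u)$. So $C_\bG(u)$ has a component $\SL_7$ whose centre is
$\langle u\rangle$, and $49\leq\dim C_{\mathfrak g}(u)\leq 56$. Thus $D$
has exponent $7$ and contains an extraspecial group $Q$ of order $7^3$.
Summing the Brauer character of $\mathfrak g$ over the $57$ subgroups of
order $7$ in $Q$ gives
$$\dim C_{\mathfrak g}(Q)\geq(57\cdot 49-8\cdot 248)/49>16.$$
But $Q$ acts on the component $\SL_7$ of $C_\bG(Q')$ through an
irreducible group, because $Q'$ is the centre of this component. So $Q$
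has no nonzero fixed point on $\mathfrak{sl}_7$, and
$\dim C_{\mathfrak g}(Q)\leq 56-48$. This is a contradiction.

{\it Classical groups in characteristic different from $p$.} Those with
an exceptional Schur multiplier have cyclic Sylow $p$-subgroups, so we
may take $L$ simply connected. Let $V$ be the natural module, over the
finite field $F$. Let $I(V)$ be the corresponding group $\GL(V)$,
$\GU(V)$, $\mathrm{Sp}(V)$ or $\mathrm{O}(V)$. In the first two cases,
let $\tilde D$ be a defect group of a covering block of $I(V)$ such that
$\tilde D\cap L$ maps onto $D$. In the other cases, let $\tilde D$ be
the $p$-subgroup of $I(V)$ lifting $D$.

We recall the structure of $\tilde D$, following \cite{FS1} and
\cite{FS2}. The centraliser of $Z(\tilde D)$ in $I(V)$ is
$I(V_0)\times\prod_i\GL^{\epsilon_i}_{n_i}(r_i)$, where $V_0$ is the
fixed space of $Z(\tilde D)$, the sign $\epsilon_i$ distinguishes linear
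from unitary groups, and $p\mid r_i-\epsilon_i$. Since $\tilde D$ is a
defect group of a block of the centraliser of its centre, it is a
product of defect groups of these factors. (This includes spin groups,
because the spin covering splits over each
$O^{p'}(\GL^{\epsilon_i}_{n_i}(r_i))$.) The factor in $I(V_0)$ has
trivial centre, so it is trivial. By \cite{FS1}, for $p\mid r-\epsilon$
a defect group in $\GL_n^\epsilon(r)$ is a Sylow subgroup of the
centraliser of a semisimple $p'$-element. This centraliser is again a
product of groups $\GL_m^{\epsilon'}(r')$ with $p\mid r'-\epsilon'$.

Thus $\tilde D$ is a product of wreath products. Its base group
$\langle y_1\rangle\times\dots\times\langle y_w\rangle$ has index
dividing $w!$, and there is a decomposition
$V=V_0\oplus V_1\oplus\dots\oplus V_w$ with $y_i$ trivial outside $V_i$.
Each $y_i$ is identified with a generator $\zeta_i$ of the Sylow
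$p$-subgroup of $K_i^\times$, for a finite extension $K_i$ of $F$, and
$V_i$ is $K_i$ or the sum of $K_i$ and its dual. The degree
$[K_i:F(\zeta_i)]$ is prime to $p$. Let $\Sigma(\zeta_i)$ be the orbit
of $\zeta_i$ under Galois conjugation over $F$ and, if there is a form,
under duality. Then the eigenvalues of $y_i$ on $V_i$ are the elements
of $\Sigma(\zeta_i)$, all with the same multiplicity $\mu_i$, which is
prime to $p$.

We claim that $u\in\tilde D\cap I(V)'$ has a non-Schur image in
$\Aut(S)$ if
\begin{enumerate}
\item[(1)] $1$ is an eigenvalue of $u$, and $u$ has at most five primary
components on $V$;
\item[(2)] some eigenvalue $\zeta\neq 1$ generates the Sylow
$p$-subgroup of $F(\zeta)^\times$;
\item[(3)] two distinct eigenvalues have multiplicity prime to $p$.
\end{enumerate}
As $p\geq 7$, a Sylow $p$-subgroup of the centraliser in $\Aut(S)$ is
induced by a $p$-group $R$ of semilinear maps containing $u$. Each
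$g\in R$ conjugates $u$ to a scalar multiple. So it permutes the primary
components, and by (1) it fixes each of them and centralises $u$. The
field automorphism attached to $g$ then fixes the minimal polynomial of
$\zeta$, so it extends to an automorphism of $F(\zeta)$ fixing $\zeta$.
By (2), $\zeta$ lies in no subfield of index $p$. Hence $R$ is linear.
The elements of $R'$ have determinant $1$ on every eigenspace of $u$. By
(3) no scalar multiple of $u$ lies in $R'$, which proves the claim.

Call $y_i$ and $y_j$ {\it similar} if they have the same order and
$\mu_i\equiv\mu_j$ modulo $p$. Choose the generators so that similar
ones have the same $\zeta_i$. Suppose that $y_1,\dots,y_m$ are similar.
For $1\leq j\leq m-2$ with $j\not\equiv 0,-1$ modulo $p$, set
$$u_j=y_1y_2\cdots y_j\,y_m^e,$$
where $e$ is chosen as follows. If $p\nmid|Z(I(V))|$, take $e=0$; in
this case $|\Sigma(\zeta_1)|\geq 2$. Otherwise each $\det(y_i)$
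generates $O_p(Z(I(V)))$, and we choose $e$ so that $\det(u_j)=1$. Then
$e\equiv -j$ modulo $p$. In this case $\Sigma(\zeta_1)$ consists of
powers $\zeta_1^a$ with $a\equiv 1$ modulo $p$, so it does not contain
$\zeta_1^e$. In both cases $u_j$ satisfies (1)--(3).

If $D$ is nonabelian, then at least $p$ of the $y_i$ are similar, and
$u_1$ proves (i). For (ii) we may assume that $w\geq 3$ and
$\dim V>8$. Then $\Aut(S)$ preserves the list of dimensions of the
primary components. The fixed spaces of the $u_j$ have distinct
dimensions, so at most five of the $u_j$ lie in one class. Hence $m$ is
bounded. Finally, let $y$ have least order among the $y_i$. For each
$y_i$ of larger order, the element $y_iy^e$, with $e$ chosen as before,
satisfies (1)--(3), and its image in $S$ has the same order as $y_i$. So
the number of orders which occur is bounded. Thus $w$ is bounded, and
(ii) follows.
\end{proof}

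\begin{Proposition} \label{charp}
Let $N\leq M$ and $K$ be normal subgroups of $G$ with $K\cap M\leq N$
and $|G:KM|_p\leq t$. Suppose that $M/N$ is an elementary abelian
$p$-group or a direct product of groups in $\Lie(p)$, and that $P\cap M$
maps onto a Sylow $p$-subgroup $U$ of $M/N$. If $n(B,uM)\leq h$ for some
$u\in P$, then $|U|$ is bounded.
\end{Proposition}

\begin{proof}
Reduce modulo $N$, obtaining a subgroup $H$ of $G/N$ which contains $U$
and the image of $u$. Set $J=O^{p'}(H\cap M/N)$, $Q=O_p(J)$ and $L=J/Q$.
In the abelian case $L=1$. Otherwise, by Tits' lemma
\cite[Theorem 2.6.7]{GLS}, $J$ is the subgroup generated by the
$p$-elements of a parabolic subgroup. So $L$ is a central product of
covering groups of groups in $\Lie(p)$. Some power $u^a$, with
$a\leq t$ a power of $p$, acts on $M/N$ as an element of $U$.

To bound $|L|$, reduce further modulo $Q$, and let $\bar b$ be the
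resulting block idempotent. By Lemma \ref{cycles}, $L$ has at most $ht$
components. A Sylow $p$-subgroup of $\Aut(L/Z(L))$ is a semidirect
product of $U/Q$ with a group of field automorphisms and permutations of
the factors. So some $v\in uU/Q$ acts as an element of this complement,
of order at most $t$. For each component $L_1$ of $L$, the group
$C_L(v)$ has a component $L_0$ of the same type, over a subfield of
index at most $t$. Moreover $C_{U/Q}(v)$ is a Sylow subgroup of
$C_L(v)$, and it lies with $v$ in a defect group of $\bar b$. Hence some
block occurring in $\Br_v(\bar b)$ lies over a block of positive defect
of $L_0$.

The former block has at most $h$ simple modules, and $L_0$ has at most
$ht$ conjugates in the centraliser of $v$. So the simple modules in this
block of $L_0$ lie in boundedly many $\Aut(L_0)$-orbits. By Steinberg's
theorem they are indexed by the restricted weights with a given central
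character, other than the Steinberg weight. Their number divided by
$|\Out(L_0)|$ tends to infinity with $|L_0|$. Thus $|L_0|$, $|L_1|$ and
$|L|$ are bounded.

Now return to $H$ and set $W=Q/\Phi(Q)$. The group $K_1=H\cap KN/N$ acts
trivially on $W$, and its elements which stabilise $uW$ act trivially on
$\A(u,W)$. Also $|H:K_1Q|_p\leq t|L|$. So $|\Gamma(u,W)|_p$ and the
order $o$ of $u$ on $W$ are bounded. Proposition \ref{abelianlayer}
bounds $|C_W(u)|$, and $|W|\leq|C_W(u)|^o$. Hence $U$ has a bounded
number of generators. In the nonabelian case this bounds the number of
factors, their ranks and their fields. So $|U|$ is bounded in both
cases.
\end{proof}

\begin{Proposition} \label{lietop}
Suppose that $\dim_k(\HH^1(B))\leq h$. Let $G/N$ be an almost simple
quotient whose socle $S\in\Lie(p)$ has index prime to $p$, and suppose
that $U=PN/N$ is a Sylow $p$-subgroup of $S$. Then $|S|$ is bounded or
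$S\cong\PSL_2(p^f)$ for some $f$.
\end{Proposition}

\begin{proof}
Suppose first that $S$ is classical with natural module $V$. Let $u$ be
unipotent with a single nontrivial Jordan block, of size $j\geq 3$. Its
centraliser acts on the cyclic module $(u-1)V$ through an abelian group,
in which $u$ is nontrivial. So $u$ is non-Schur in $G/N$. The number of
possible values of $j$ grows with the rank. By Lemma \ref{connes} the
rank of $S$ is bounded.

Let $\bG$ be the adjoint algebraic group of $S$, with Frobenius map $F$
over $\F_q$, where $q=p^f$. Assume that $q$ is large and that
$S\not\cong\PSL_2(q)$. Reduce modulo $N$, obtaining a block $\bar B$ of
$k_\alpha H$ with $U\leq H\leq G/N$. This is the only block of positive
defect of $k_\alpha H$. If $S\leq H$, this follows from \cite{Hum} and
$C_H(U)\leq U$. If not, then $O_p(H)$ is the unipotent radical of a
proper parabolic subgroup and contains its centraliser. By Lemmas
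\ref{connes} and \ref{clifford}, at most $h$ classes of $\alpha$-regular
elements of $H$ consist of non-Schur elements of $G/N$.

In particular the regular unipotent elements of $U$ lie in at most $h$
classes of $H$. Each of them lies in a unique Sylow subgroup, so they
form at most $h$ classes of $N_H(U)$. A maximal torus $T$ of $\bG^F$
normalising $U$ acts regularly on their images in $U/\Phi(U)$, and $TU$
has index $O(f)$ in $N_{\Aut(S)}(U)$. Hence $|T:T\cap H|=O(f)$.

Let $\bL$ be the standard Levi subgroup of a maximal $F$-stable proper
parabolic subgroup. If $S=\mathrm{PSU}_3(q)$, take instead the Levi
subgroup belonging to the highest root. Then $\bL$ is not a torus, and
$Z=Z(\bL)^F$ is a cyclic subgroup of $T$ of order at least $q-1$. Let
$u\in U$ be a regular unipotent element of $\bL$. Then $C_{\bL^F}(u)$ is
the direct product of $Z$ and an abelian subgroup of $U$. Call $s\in Z$
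{\it generic} if $C_\bG(s)^\circ=\bL$. For generic $s$ the element $us$
is non-Schur. The other elements of $Z$ lie in the kernels of the roots
outside $\bL$, so there are $O(|Z|/q)$ of them.

Set $Z_0=Z\cap H$ and $H_0=C_H(u)\cap N_H(Z)$. The subgroup
$H\cap C_{\bL^F}(u)$ has index $O(f)$ in $H_0$ and acts trivially on the
commutative semisimple algebra $k_\alpha Z_0$. Counting orbits on
primitive idempotents, we find that $(k_\alpha Z_0)^{H_0}$ has dimension
at least $|Z|/O(f^2)$. This dimension is also the number of
$H_0$-classes of elements $s\in Z_0$ which are $\alpha$-regular in
$H_0$. If $s$ and $s'$ are generic, then any element of $H$ conjugating
$us$ to $us'$ lies in $H_0$. So the generic classes give distinct
$\alpha$-regular classes of elements $us$ in $H$. Therefore
$|Z|/O(f^2)\leq h+O(|Z|/q)$, which bounds $q$.
\end{proof}

\section{Blocks with a small top factor} \label{small-Section}

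In this section and the next, $B$ satisfies the hypotheses of Theorem
\ref{main} and $P\neq 1$. By the Fong--Reynolds and K\"ulshammer--Puig
reductions, as combined in \cite{AE}, we may replace $B$ by a Morita
equivalent block with isomorphic defect groups such that the following
holds. Every block of a normal subgroup $M$ covered by $B$ is
$G$-stable, and if it is nilpotent, then $M\leq Z(G)O_p(G)$. These
reductions preserve $p$-solvability.

Then $P\cap M$ is a defect group of the covered block of $M$. The group
$O_{p'}(G)$ is central, and the covered block of each component of $G$
is non-nilpotent, so has non-central defect groups. We write $E=E(G)$
for the product of the components and $G^0=O^{p'}(G)$.

\begin{Lemma} \label{sylow}
If $M\trianglelefteq G$, then $P\cap M$ maps onto a Sylow $p$-subgroup
of $M/E(M)$.
\end{Lemma}

\begin{proof}
Set $F=F^*(M)$, $T=P\cap F$ and $K=FC_M(T)$. By the Frattini argument
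$K$ is normal in $G$. The group $C_M(T)$ centralises the Fitting
subgroup of $M$ and normalises each component $L$ of $M$. So $K/F$
embeds in $\prod_L\Out(L)$, and $K/E(M)$ is solvable. As the covered
blocks are stable, $P$ covers every chief factor of $G$ which is a
$p$-group. Hence $P\cap K$ maps onto a Sylow subgroup of $K/E(M)$. Since
$C_M(P\cap K)\leq K$, the covered block of $K$ lies under a unique block
of $M$. Therefore $|M:(P\cap M)K|$ is prime to $p$; see
\cite[Theorem 15.1]{Alp}.
\end{proof}

In particular $G^0$ is generated by the conjugates of $P$. Let
$M/N\cong S^m$ be a nonabelian chief factor of order divisible by $p$.
If $E(M)\leq N$, then $P\cap M$ maps onto a Sylow subgroup of $M/N$.
Otherwise $M$ is a central product of $N$ and $m$ components. In both
cases the image of $P\cap M$ is a product $D_1\times\dots\times D_m$ of
conjugate groups of the kind considered in Proposition \ref{simple}. In
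both cases Lemma \ref{cycles} shows that any $u\in P$ has fewer than
$n(B,uM)$ orbits on the simple factors.

A {\it top factor} is a chief factor of $G$ of the form $G^0/N_0$. Its
order is divisible by $p$.

\begin{Lemma} \label{cross}
Let $M/N\cong S^m$ be a nonabelian chief factor with $S\notin\Lie(p)$.
If $m\leq t$ and $|P:P\cap M|\leq t$, then $|P:P\cap N|$ is bounded.
\end{Lemma}

\begin{proof}
We may assume that $p$ divides $|S|$. An element of $D_i$ which is
non-Schur in $\Aut(S)$ is non-Schur in $G/N$, because its centraliser
normalises the $i$-th factor. By Lemma \ref{connes} and Proposition
\ref{simple}, $PN/N$ has an abelian subgroup of bounded index and rank.
Lemma \ref{connes} (iii) bounds its exponent.
\end{proof}

\begin{Proposition} \label{top}
Let $G^0/N_0$ be a top factor.
\begin{enumerate}
\item[\rm (i)] There is an element $u\in P$ with $n(B,uN_0)\leq h$.
\item[\rm (ii)] Either $|P:P\cap N_0|$ is bounded, or $G^0/N_0$ is
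elementary abelian or isomorphic to $\PSL_2(p^f)$ for some $f$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $G^0/N_0$ is abelian, then any $u\in P\setminus N_0$ is admissible.
Otherwise write $G^0/N_0=S_1\times\dots\times S_m$. By Proposition
\ref{simple} we can choose $1\neq u_i\in D_i$ which is non-Schur in
$S_i$ if $D_i$ is nonabelian. The elements $u_1u_2\cdots u_j$ are
admissible and pairwise non-conjugate. Lemma \ref{connes} gives (i) and
$m\leq h$.

If $S_1\notin\Lie(p)$, then (ii) follows from Lemma \ref{cross}. If
$S_1\in\Lie(p)$ and $m=1$, apply Proposition \ref{lietop} to
$G/C_G(G^0/N_0)$. Finally let $S_1\in\Lie(p)$ and $m\geq 2$. Let $G_1$
be the kernel of the action of $G$ on the set of factors, and $B_1$ its
covered block. Let $M$ and $K$ be the inverse images of $S_1$ and
$S_2\cdots S_m$, and let $u\in P$ lift $u_2$. All elements of
$u(P\cap M)$ are admissible modulo $N_0$, so $n(B,uM)\leq h$. By Lemma
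\ref{cover} and the index bound, $n(B_1,uM)\leq(m!)^2h$. Proposition
\ref{charp}, applied to $B_1$, bounds $|D_1|$.
\end{proof}

The second step of the next proof looks for a coset in which all
$p$-elements are conjugate. Such cosets are also used in Wilson's work
\cite{Wil} on profinite groups.

\begin{Proposition} \label{smalltop}
If some top factor $G^0/N_0$ satisfies $|P:P\cap N_0|\leq t$, then $|P|$
is bounded.
\end{Proposition}

\begin{proof}
Choose $u\in P$ with $n(B,uN_0)\leq h$, and a series
$$N_0>N_1>\dots>N_r=N_0\cap E>\dots>N_s=N_0\cap Z(E)$$
whose quotients are chief factors of $G$. Those below $N_r$ are
nonabelian. Set $t_i=|P:P\cap N_i|$.

{\it Step 1: $t_{i+1}$ is bounded in terms of $p$, $h$ and $t_i$.} We
may assume that $p$ divides $|N_i:N_{i+1}|$. We have $n(B,uN_i)\leq h$,
and $|G:EN_i|_p\leq t_i$ by Lemma \ref{sylow}. If $N_i/N_{i+1}$ is
abelian, apply Proposition \ref{charp} with $K=EN_{i+1}$. If its simple
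factors are in $\Lie(p)$, apply it with $K=C_G(N_i/N_{i+1})$, noting
that $E\leq KN_i$. Otherwise $u$ has fewer than $h$ orbits on the simple
factors, each of length at most $t_i$, and Lemma \ref{cross} applies.

{\it Step 2: $t_r$ is bounded.} Suppose that there is a sequence of
examples with $t_r\to\infty$. Delete terms of the series so that
$t_0<t_1<\dots<t_r$. By Step 1 each $t_i$ is bounded in terms of $i$
along the sequence, so $r\to\infty$.

For $i\leq r$, let $n_i$ be the number of classes of $p$-elements of
$G/N_i$ which meet $uN_0/N_i$. By Lemma \ref{sylow} each of these
classes meets the image of $u(P\cap N_0)$. So
$n_0\leq n_1\leq\dots\leq n_r\leq h$. After passing to a subsequence, we
can find a fixed $j$, and indices $i$ tending to infinity, such that
$n_i=n_j$. Then all $p$-elements of $uN_j/N_i$ are conjugate.

Use bars for images in $G/EN_i$, so that $\bar N_j\cong N_j/N_i$. Let
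$C$ be the stabiliser in $\bar G$ of the coset $\bar u\bar N_j$. Let $R$
be a Sylow $p$-subgroup of $C$ containing $\bar u$, and set
$T=R\cap\bar N_j$. Then $|R:T|\leq t_j$ and $|T|=t_i/t_j\to\infty$. The
class of $\bar u$ in the fusion system of $C$ is $\bar uT$. By Lemma
\ref{oneclass} we have $|C_R(\bar u)|\leq t_j$ and $T\leq R'$. By Tate's
theorem $\bar N_j$ has a normal $p$-complement. Factoring it out, we
obtain a quotient $G^+$ of $G$ in which $T$ is normal and has index at
most $t_j$ in the image of $P$.

The automorphism of $T$ induced by $\bar u$ has order at most $t_j$ and
at most $t_j$ fixed points. By a theorem of Shalev \cite{Sha}, the
derived length of a finite $p$-group with an automorphism of order $p^a$
having $p^c$ fixed points is bounded in terms of $p$, $a$ and $c$. So
there is a least $l$ such that $A=T^{(l)}/T^{(l+1)}$ has unbounded order
along the sequence. As $\bar u$ has at most $t_j$ fixed points on $A$,
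the rank of $A$ stays bounded. So does its index in the image of $P$ in
$G^+/T^{(l+1)}$. By Lemma \ref{connes} (iii), so does its exponent. This
is a contradiction.

{\it Step 3.} The orbits of $u$ on the components contained in $N_0$
have length at most $t_r$, and there are fewer than $h$ of them by Lemma
\ref{cycles}. So $s-r$ is bounded, and Step 1 bounds $|P:P\cap Z(E)|$.
The number of components of $G$ is then bounded, as their defect groups
are non-central. Hence the abelian group $P\cap Z(E)$ has bounded rank.
Lemma \ref{connes} (iii) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proof-Section}

We keep the assumptions of Section \ref{small-Section}. By Propositions
\ref{top} and \ref{smalltop}, Theorem \ref{main} is a consequence of the
following result.

\begin{Proposition} \label{largetop}
Suppose that a top factor $G^0/N_0$ is elementary abelian of order $q$
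or isomorphic to $\PSL_2(q)$, where $q=p^f$. Then $q$ is bounded.
\end{Proposition}

\begin{proof}
Assume that $q$ is large. The group $V=PN_0/N_0$ is elementary abelian
of order $q$.

{\it Step 1: there is no other top factor.} Suppose that $G^0/M$ is
another one, and choose $v\in P$ with $n(B,vM)\leq h$. Proposition
\ref{charp}, with $N=M\cap N_0$ and $K=N_0$, bounds $q$.

{\it Step 2: passing to a normaliser.} Set $G^*=N_G(PN_0)$ and
$X=PN_0\setminus N_0$. All elements of $P\setminus N_0$ are admissible,
so $n(B,X)\leq h$. Distinct conjugates of $PN_0$ intersect in $N_0$.
Hence $G^*$ contains every element of $G$ which conjugates some element
of $X$ into $X$. It also contains $N_G(P)$. By transitivity of block
induction, the Brauer correspondent $B^*$ of $B$ in $G^*$ satisfies
$n(B^*,X)\leq h$.

If $E\not\leq N_0$, then $G^0$ is a central product of $N_0$ and a
component, and by Step 1 it is equal to this component. In that case we
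go directly to Step 5. Otherwise choose a series of chief factors of $G$
from $N_0$ through $E$ to $1$. Call a factor $M/N$ {\it bad} if it is
nonabelian of order divisible by $p$, or if $P\cap M\not\leq\Phi(P)N$.
We will show that there is no bad factor.

Suppose that $M/N$ is the first one. Then $E\leq M$, so $P_1=PM/M$ is a
Sylow subgroup of $G/M$, and $P_1\cap N_0/M=\Phi(P_1)$. By Tate's
theorem $N_0/M$ has a normal $p$-complement $K/M$. The group $G^*/K$ has
a normal Sylow subgroup, isomorphic to $P_1$. Reduce $B^*$ modulo the
inverse image of $O_{p'}(G^*/K)$ and apply Proposition \ref{singer}. We
obtain $u\in P\setminus N_0$ whose image in $P_1$ has bounded order and
satisfies $|C_{P_1}(u)|\leq h^2q$. We also obtain
$\tau\in N_{G/M}(P_1)$ acting on $V=\F_q$ as multiplication by an
element of order at least $(q-1)/hf$. In particular $\tau^e$ is
irreducible on $V$ for $1\leq e=O(f^2)$.

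{\it Step 3: $M/N$ is abelian.} Suppose that $M/N\cong S^m$ is
nonabelian. The element $u$ has fewer than $h$ orbits on the factors,
each of bounded length, so $m$ is bounded. Hence the $p$-subgroups of
$\Out(S^m)$ have a bounded number of generators. A nontrivial
$\tau$-invariant quotient of $P_1$ needs $f$ generators. So $P$, and
therefore $G^0$, induces inner automorphisms on $M/N$. Then
$G^0/C_{G^0}(M/N)$ is a second top factor, contrary to Step 1.

{\it Step 4: $M/N$ is not abelian.} Suppose that $W=M/N$ is abelian. The
group $C_{G/M}(uM)$ lies in $G^*/M$. So it is $p$-solvable, and its
order has $p$-part at most $h^2q$. Proposition \ref{abelianlayer} gives
$|C_W(u)|=O(q)$. Since $u$ acts on $W$ with bounded order,
\begin{equation} \label{dimW}
\dim W=O(f).
\end{equation}

We claim that $P_1$ centralises the image $\bar K$ of $K$ in $\GL(W)$.
If not, it acts nontrivially on a $P_1$-invariant Sylow subgroup $R$ of
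the $p'$-group $\bar K$. After multiplying $\tau$ by an element of
$C_{K/M}(P_1)$, we may assume that $\tau$ normalises $R$. The character
of $P_1$ on $R/\Phi(R)$ is $\tau$-invariant, of degree
$d\leq\log_2|\GL(W)|=O(f^2)$. It has a nontrivial irreducible
constituent $\psi$, which is fixed by $\tau^e$ for some $1\leq e\leq d$.
The group $Q=P_1/\ker(\psi)$ has Frattini quotient $V$ and cyclic
centre, so it is nonabelian. Commutation identifies the elements of
order dividing $p$ in $Z_2(Q)/Z(Q)$ with a nonzero $\tau^e$-invariant
subspace of $\Hom(V,Z(Q))$. This module is irreducible, so
$|Z_2(Q):Z(Q)|\geq q$. But $\psi$ vanishes on $Z_2(Q)\setminus Z(Q)$,
whence $q\leq\psi(1)^2=O(f^4)$. This proves the claim.

Thus $G^0$ centralises $\bar K$. The image of $G$ in $\GL(W)$ has no
nontrivial normal $p$-subgroup, so the image of $N_0$ is $\bar K$. It
follows that the image of $G^0$ is trivial or a nontrivial quotient of
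$\SL_2(q)$.

Write $\bar P=PN/N$. This is a Sylow subgroup of $G/N$, and
$W_0=W\Phi(\bar P)/\Phi(\bar P)$ is nonzero because $M/N$ is bad. If
$G^0$ centralises $W$, then the transfer $G^0/N\to\bar P/\Phi(\bar P)$
is nontrivial on $W$. The largest elementary abelian $p$-quotient of
$G^0$ is a semisimple $G/G^0$-module. So $M$ has a nontrivial image in
some top factor, contrary to Step 1.

Hence $G^0$ acts on $W$ as a nontrivial quotient of $\SL_2(q)$. We have
$C_K(W)/N=W\times K_0$, where $K_0$ is a normal $p'$-subgroup of $G/N$.
Since $[P,K]\leq C_K(W)$, the group $\bar P$ becomes normal in $G^*/N$
modulo $K_0$. So $W_0$ is a normal section of $G^*$, and
$\Gamma(u,W_0)$ is a $p'$-group because $\bar P/\Phi(\bar P)$ is
abelian. Proposition \ref{abelianlayer}, applied to $B^*$, shows that
$|W_0|$ is bounded.

On the other hand, $W$ is a direct sum of nontrivial simple
$\F_p\SL_2(q)$-modules $Y$. Each $k\otimes Y$ is the sum of the $e$
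distinct Galois conjugates of a simple module of highest weight $\mu$,
where $0<\mu<q$. Suppose that $\mu$ has $j$ nonzero $p$-adic digits. By
Steinberg's tensor product theorem $e\geq f/j$ and $\dim Y\geq 2^je$. So
$j$ is bounded by (\ref{dimW}), and in particular $\mu\neq q-1$. The
diagonal torus acts on $k\otimes Y/[Y,P]$ through $e$ distinct Galois
conjugate characters, so it is irreducible on $Y/[Y,P]$. As $W_0$ is a
nonzero quotient of $W/[W,P]$, its dimension is at least $f/O(1)$. This
is a contradiction.

{\it Step 5: a large centraliser.} We have shown that either $G^0$ is a
quotient of $\SL_2(q)$, or $E=1$ and $P\cap N_0=\Phi(P)$. Set
$Z=O_{p'}(G)$, a central subgroup. In both cases $P$ is a Sylow subgroup
of $G$, and Tate's theorem gives $N_0=\Phi(P)\times(N_0\cap Z)$. Thus
$G^*=N_G(P)$.

Regard $B$ as a block of $k_\alpha(G/Z)$. In the first case $G/Z$ is
almost simple with socle $\PSL_2(q)$ of $p'$-index. In the second case
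$F^*(G)=Z\times O_p(G)$. In both cases $C_G(P)\leq ZP$, and $B$ is the
only block of positive defect of $k_\alpha(G/Z)$. So Proposition
\ref{singer} applies to $B^*=k_\alpha(G^*/Z)$. Let $x$ and $Q$ be as in
part (iii) of that proposition. By Step 2 the centraliser of $x$ in
$G/Z$ is $Q\times\langle x_{p'}\rangle$. This group acts trivially on
the line spanned by $x$ in $k_\alpha(G/Z)$. Therefore
$$\HH^1(B)\cong H^1(G/Z;k_\alpha(G/Z))$$
has a direct summand
$H^1(Q\times\langle x_{p'}\rangle;k)\cong\Hom(Q,k)$. So $Q$ is generated
by at most $h$ elements, and Proposition \ref{singer} (iii) bounds $q$.
\end{proof}

\section{Examples} \label{ex-Section}

\begin{Example}
Let $q=p^f>2$ and $G=\F_q\rtimes\F_q^\times$. Then $kG$ is a block of
defect $f$. The nontrivial translations form the only class of non-Schur
elements, and the centraliser decomposition gives
$\dim_k(\HH^1(kG))=f$. So counting non-Schur classes alone cannot prove
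Theorem \ref{main}. For odd $p$ the example also shows that
$\delta(p,h)\geq h$. Taking $f=1$ shows that $|P|$ cannot be bounded
independently of $p$.
\end{Example}

\begin{Example}
The symmetric Nakayama algebra with $n\geq 2$ simple modules and Loewy
length $n+1$ has a one-dimensional first Hochschild cohomology, for
every $n$. So the finiteness statement in Corollary \ref{cor} (ii) is
false for symmetric algebras in general.
\end{Example}

\begin{Remark}
The hypothesis $p\geq 7$ enters only through Section
\ref{simple-Section}. It is needed for Proposition \ref{simple} (i): the
Thompson group has no non-Schur $5$-element; see \cite{ABR}. An
extension of Theorem \ref{main} to a prime $p\leq 5$ would imply
Linckelmann's conjecture for that prime, because $\HH^1(B)=\{0\}$ forces
$\HH^1(B^{\otimes n})=\{0\}$ for all $n$.
\end{Remark}

\end{document}
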